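# Learning independent cascades from final outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studies of contagion in networks often record who was seeded and who eventually adopted, but not when or through whom. Polynomially many such records are known to suffice for learning the influence function of an independent cascade model. The known efficient algorithms, however, need adoption times, special networks, or special seeding designs. Here we show that fitting the model efficiently depends on whether influence is reciprocal. For undirected networks we prove that the likelihood of a final outcome is log-concave in the edge hazards. This gives a polynomial-time learner for every graph, all transmission probabilities, and every distribution of seed sets. With $m$ candidate edges and $N$ cascades, it learns the joint law of adoption to mean squared total variation error $O(m\log(mN)/N)$, which is optimal in the worst case up to the logarithm. For directed networks we prove that no polynomial-time learner can return an accurate cascade model unless $\mathrm{NP}=\mathrm{RP}$. This holds even if the data follow the model exactly and only marginal adoption probabilities are scored.

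## 1 Introduction

Decisions about where to seed a product, or where to intervene against an infection, are commonly based on a model of transmission between individuals. In the independent cascade model (Kempe et al. 2003), each adopter has one chance to convert each neighbor, with a probability specific to that pair. These probabilities must be estimated, and the available data are often sparse. A field experiment may record the seeds and a single endline survey. An outbreak investigation may record the index cases and the results of later antibody tests.

Narasimhan et al. (2015) showed that such *final outcomes* carry enough information. For any distribution of seed sets, polynomially many cascades determine a model that predicts each individual's adoption probability. Their polynomial-time algorithm, though, requires adoption times. Without them, the likelihood sums over all the histories that could have produced the outcome. To our knowledge it has remained open whether an accurate cascade model can be found from final outcomes in polynomial time, that is, whether the model is efficiently *properly* PAC learnable.

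In this paper we answer this question for both standard forms of the model. For undirected networks the answer is yes. The network can be unknown, dense or supercritical, its transmission probabilities can include zero and one, and its seeds can follow any distribution. We show that maximum likelihood is a convex program, and we solve it with inverse-probability-weighted gradient estimates. For directed networks the answer is no, unless $\mathrm{NP}=\mathrm{RP}$.

To see why direction matters, consider two individuals $a$ and $b$ who are both exposed to the seeds and who tend to adopt together. A directed model can explain this by influence from $a$ to $b$, or equally well by influence from $b$ to $a$. Making such choices consistently across a network turns out to be NP-hard. An undirected model has a single parameter for the pair. Our concavity result says that once this choice is removed, the unobserved history creates no spurious local optima, however many cycles the network has.

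### 1.1 Related work

This work draws on research about learning from cascades, the hardness of learning, and network reliability.

When adoption times are observed, the likelihood separates over nodes and is log-concave after a change of variables (Myers and Leskovec 2010; Netrapalli and Sanghavi 2012). We use the same change of variables, but our likelihood does not separate. For final outcomes, Narasimhan et al. (2015) obtained sample complexity $\tilde O(n^3m/\varepsilon^2)$ for excess squared error $\varepsilon$, on directed graphs with $n$ nodes, $m$ edges, and probabilities bounded away from zero and one. He et al. (2016) extended that bound to missing observations. Building on Du et al. (2014), they also gave an improper learner whose running time depends on a density ratio that can be exponentially large. Our learner for undirected networks needs $\tilde O(m/\varepsilon)$ cascades under a stronger loss.

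A neighboring literature recovers the edges themselves without timestamps. Amin et al. (2014) treat trees. Supeesun and Fakcharoenphol (2017) treat bounded-degree graphs and certain graphs of large girth, with actively chosen seeds. Hoffmann and Caramanis (2019) treat trees and bounded-degree graphs with one uniformly random source. Edges need not be identifiable under the arbitrary designs we allow, so our target is the law of the outcome.

Our negative result uses the approach to proper learning of Pitt and Valiant (1988). Hardness of this kind is known for deterministic threshold and majority dynamics (Z. Qiu et al. 2024; Chistikov et al. 2026). R. Qiu et al. (2023) show that likelihood maximization is hard for a worst-case snapshot of an SIR process at a given time. Our reduction must instead simulate samples from a true stochastic model without knowing its parameters. It encodes a weighted orientation problem of the type studied by Asahiro et al. (2011).

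The positive result rests on two theorems: the log-concavity of matroid basis polynomials (Anari et al. 2018) and the polynomial-time sampling of connected subgraphs (Guo and Jerrum 2019). Kovačević (2026) makes a related use of the first, for the probability that random draws from a matroid are independent.

### 1.2 Paper organization

Section 2 defines the learning problem. Section 3 presents the concavity result, the estimator, and upper and lower bounds on the error. Section 4 treats directed networks, and Section 5 discusses what remains open. Proofs are collected in Appendices A and B.

## 2 Problem Formulation

Let $G=(V,E)$ be a loopless graph with $n$ nodes and $m\ge2$ *candidate edges*. Each edge is either an undirected *tie* or a directed *arc*. The learner knows $G$ but not the transmission probabilities $p\in[0,1]^E$. Since $p_e=0$ is allowed, an entirely unknown undirected network corresponds to taking all $\binom n2$ ties as candidates.

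In a cascade, each edge $e$ is independently *live* with probability $p_e$. Given a seed set $S\subseteq V$, the final active set $A$ consists of the nodes reachable from $S$ along live edges. Ties can be crossed in both directions, and arcs only forward. We write $P_p(A\mid S)$ for the law of $A$. A tie gives the same law as two opposite arcs of equal probability, because a spreading cascade needs to examine at most one of them.

The data are $N\ge2$ independent pairs $(S_i,A_i)$. The seed sets follow an arbitrary and unknown *design distribution* $\mu$, and $A_i\sim Q(\cdot\mid S_i)$. The model is *correctly specified* if $Q=P_p$ for some $p$. We measure the error of an estimate $\hat p$ by

$$
\mathcal R(\hat p)=\mathbf E_{S\sim\mu}\Big[\mathrm{TV}\big(P_{\hat p}(\cdot\mid S),\,Q(\cdot\mid S)\big)^2\Big],
$$

where TV is total variation distance. The loss in Narasimhan et al. (2015) involves only marginal adoption probabilities, which make up the *influence function*. Its excess risk is

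$$
\mathcal R_{\rm inf}(\hat p)=\mathbf E_{S\sim\mu}\Big[\frac1n\sum_{v\in V}\big(P_{\hat p}(v\in A\mid S)-Q(v\in A\mid S)\big)^2\Big]\le\mathcal R(\hat p).
$$

An *efficient proper learner* takes $\varepsilon,\delta\in(0,1)$ and, for every $\mu$ and every correctly specified $Q$, returns a cascade model with $\mathcal R_{\rm inf}\le\varepsilon$ with probability at least $1-\delta$. Its expected running time must be polynomial in $n$, $m$, $1/\varepsilon$ and $1/\delta$.

## 3 Estimators

We work with the *hazards* $\theta_e=-\log(1-p_e)$, and write $P_\theta$ for the corresponding law. A pair $(S,A)$ is *feasible* if it has positive probability when all $p_e\in(0,1)$. Data from the model are feasible almost surely.

### 3.1 Reciprocity

Our only structural condition is that feedback runs through ties.

**Assumption 1 (Reciprocity).** *No arc has both endpoints in the same strongly connected component of $G$, where ties count in both directions.*

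**Remark 1.** Every undirected graph satisfies Assumption 1. The assumption also allows spontaneous adoption that is not labeled as such in the data. To model it, add a node that is always seeded and has an arc to every other node.

### 3.2 The likelihood

Fix $S\subseteq A$, and let $D$ be the set of ties and arcs that lead from $A$ to $V\setminus A$. Define an undirected multigraph $H$ on $(A\setminus S)\cup\{o\}$, where $o$ is a new root, as follows.

- Each tie with both ends in $A\setminus S$ is kept.
- Each tie between $S$ and a node $v\in A\setminus S$ becomes an edge $\{o,v\}$.
- Each arc from $A$ to a node $v\in A\setminus S$ becomes an edge $\{o,v\}$.

Let $F\subseteq E$ be the set of edges used in $H$. The *all-terminal reliability* $\mathrm{Rel}_H(\theta)$ is the probability that the live edges of $F$ connect all the vertices of $H$.

**Proposition 1.** *For every connected multigraph $H$, the function $\log\mathrm{Rel}_H(\theta)$ is concave in the positive hazards. Under Assumption 1, every feasible pair satisfies*

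$$
P_\theta(A\mid S)=\exp\Big(-\sum_{e\in D}\theta_e\Big)\,\mathrm{Rel}_H(\theta). \tag{1}
$$

*In particular, $\log P_\theta(A\mid S)$ is concave on $(0,\infty)^E$.*

The proof treats an edge as live when it receives at least one of a Poisson$(\theta_e)$ number of contacts. The generating function of the contact patterns that connect $H$ is then a limit of matroid basis polynomials.

**Remark 2.** Concavity is preserved by affine substitution. It therefore also holds when the hazards are linear in edge covariates, or share parameters across several networks.

### 3.3 Computing the estimator

Evaluating (1) exactly is #P-hard (Provan and Ball 1983), but we need only unbiased estimates of the gradient of its logarithm. Let $X\in\{0,1\}^F$ indicate the live edges, drawn conditionally on their connecting $H$. Define

$$
g_e=\begin{cases}X_e/p_e-1,& e\in F,\\ -1,& e\in D,\\ 0,&\text{otherwise.}\end{cases} \tag{2}
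$$

The derivative of $\log\big(p_e^{x}(1-p_e)^{1-x}\big)$ with respect to $\theta_e$ is $x/p_e-1$. Differentiating (1) therefore gives $\mathbf E[g]=\nabla\log P_\theta(A\mid S)$.

To draw $X$ we use the following theorem of Guo and Jerrum (2019), who analyze the cluster-popping algorithm of Gorodezky and Pak (2014). *In a connected graph whose edges are independently live with probabilities at least $\eta$, the live set conditioned on connectivity can be sampled exactly, in expected time polynomial in the size of the graph and $1/\eta$.* Parallel edges can be merged before sampling and split afterward.

Set $\eta=1/(mN)$ and $\Theta=[-\log(1-\eta),\ \log(1/\eta)]^E$, so that $\eta\le p_e\le1-\eta$ on $\Theta$. Let $\Gamma\subset\Theta$ be the grid of spacing $\eta^2$ that starts at the lower corner of $\Theta$. Put

$$
R=\sqrt m\,\log(1/\eta),\qquad B=\sqrt m\,N/\eta,\qquad T=\Big\lceil R^2B^2\big(1+\sqrt{8\log(2/\delta)}\big)^2\Big\rceil .
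$$

The estimator is computed in three steps.

1. Start at any $\theta^1\in\Theta$.
2. For $t=1,\dots,T$, draw the vector (2) at $\theta^t$ for each observation, and let $g^t$ be the sum of these $N$ vectors. Let $\theta^{t+1}$ be the Euclidean projection of $\theta^t+Rg^t/(B\sqrt T)$ onto $\Theta$.
3. Round the average of $\theta^1,\dots,\theta^T$ down to a point $\hat\theta\in\Gamma$, and return $\hat p_e=1-e^{-\hat\theta_e}$.

**Proposition 2.** *Under Assumption 1, for any feasible observations, the estimator runs in expected time polynomial in $n$, $m$, $N$ and $\log(1/\delta)$. With probability at least $1-\delta/2$,*

$$
\sum_{i=1}^N\log P_{\hat p}(A_i\mid S_i)\ \ge\ \max_{p\in[0,1]^E}\ \sum_{i=1}^N\log P_p(A_i\mid S_i)-4 .
$$

### 3.4 Finite-sample accuracy

The next bound does not depend on the design, and it separates estimation error from misspecification.

**Proposition 3.** *Suppose Assumption 1 holds and $Q$ produces only feasible pairs. With probability at least $1-\delta$,*

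$$
\mathcal R(\hat p)\le\frac{6m\log(mN)+2\log(2/\delta)+4}{N}+\min_{p\in[0,1]^E}\frac1N\sum_{i=1}^N\log\frac{Q(A_i\mid S_i)}{P_p(A_i\mid S_i)}. \tag{3}
$$

*Under correct specification the last term is at most zero. The estimator is then an efficient proper learner, with sample size*

$$
N=O\Big(\frac{m\log(m/\varepsilon)+\log(1/\delta)}{\varepsilon}\Big).
$$

Under misspecification, the expectation of the last term of (3) is at most the $\mu$-average Kullback–Leibler divergence from $Q$ to the best model.

The rate cannot be improved in general by more than its logarithm, even by an estimator that is improper and computationally unbounded.

**Proposition 4.** *There is a constant $c>0$ with the following property. Let $n\ge24$ be divisible by four, let $G$ be the undirected graph $K_{n/2,n/2}$, and let $\mu$ select one uniformly random seed. For every $N$ and every estimator of the conditional law of $A$, there is a correctly specified model under which $\mathcal R\ge c\min\{1,m/N\}$ with probability at least $1/2$.*

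### 3.5 Comparing seeding strategies

The fitted model can be simulated to compare strategies that were not used to collect the data. Let $\nu_1$ and $\nu_2$ be distributions over seed sets, with $\mu(S)>0$ wherever they differ, and put $W=(\nu_1-\nu_2)/\mu$. Let $y(S,A)\in[0,1]$ be a payoff. By the reweighting identity of Chin et al. (2018), the difference in expected payoffs is

$$
\tau=\mathbf E_{S\sim\mu}\big[W(S)\,\mathbf E_Q[y\mid S]\big].
$$

Let $\hat\tau$ be the same quantity under $P_{\hat p}$. The Cauchy–Schwarz inequality gives

$$
(\hat\tau-\tau)^2\le\mathbf E_\mu[W^2]\ \mathcal R(\hat p).
$$

The single event in Proposition 3 thus controls all such strategies and payoffs at once, including those chosen after seeing the data. Payoffs may depend on joint adoption, as the indicator of a large outbreak does.

## 4 Directed Networks

Assumption 1 cannot be dropped.

**Proposition 5.** *Unless $\mathrm{NP}=\mathrm{RP}$, there is no efficient proper learner for directed networks with $p\in[0,1]^E$. This holds even if the candidate graph has bounded degree, the learner may return any cascade model on $V$, and the required accuracy is $\mathcal R_{\rm inf}\le n^{-8}$ with probability $3/4$.*

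The reduction uses seed sets that isolate one pair of nodes at a time. The outcomes show that the pair is dependent but do not show which node influences the other. Other seed sets reveal the total hazard entering each node. Dividing a pair's influence between its two directions takes strictly more total hazard than using one direction. Any accurate model must therefore choose directions that match the totals, and this solves an exact cover problem.

The obstacle is purely computational. The clipping, rounding and Hellinger arguments in Appendices A.2 and A.3 do not use reciprocity, so exhaustive likelihood maximization over $\Gamma$ achieves (3) on directed networks as well.

## 5 Conclusions

For undirected contagion, adoption times are not needed for efficient learning. Final outcomes have a concave log-likelihood, and an approximate maximizer predicts joint adoption at a nearly minimax rate under any seeding design. For directed contagion, final outcomes remain statistically sufficient for prediction, but finding an accurate cascade model is intractable.

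Two questions remain. First, our algorithm takes $\tilde O(m^4N^4)$ gradient steps. This establishes tractability, but practical use calls for a faster method, and we have not evaluated one empirically. Second, Proposition 5 concerns learners that return a cascade model. We do not know whether some other kind of predictor can be learned efficiently for all directed networks and all designs.

## A Proofs

### A.1 Proof of Proposition 1

*Log-concavity.* We use the following theorem of Anari et al. (2018). *If $\mathcal B$ is the family of bases of a matroid, then $\log\sum_{I\in\mathcal B}\prod_{j\in I}z_j$ is concave on the positive orthant.*

Let $H$ be connected, with edge set $F$. Take integers $K\ge L\ge|V(H)|$. Replace each edge of $H$ by $K$ parallel copies and add $K$ loops. Let $\mathcal B$ consist of the $L$-element edge sets of the resulting graph that connect all its vertices. This family is nonempty. The complements of its members are exactly the independent sets of one fixed size in the cographic matroid, so they are the bases of a truncation of that matroid. By duality, $\mathcal B$ is the family of bases of a matroid.

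In the basis polynomial, substitute $\theta_e/K$ for each copy of $e$ and $L/K$ for each added loop. Let $\mathcal C$ be the set of vectors $\alpha\in\mathbb Z_{\ge0}^F$ whose support connects $H$, and write $|\alpha|=\sum_e\alpha_e$. The substitution is affine, so

$$
\sum_{\alpha\in\mathcal C,\ |\alpha|\le L}\binom K{L-|\alpha|}\Big(\frac LK\Big)^{L-|\alpha|}\prod_{e\in F}\binom K{\alpha_e}\Big(\frac{\theta_e}K\Big)^{\alpha_e}
$$

is log-concave in $\theta$. Positive pointwise limits preserve log-concavity. Letting $K\to\infty$ and multiplying by $L!/L^L$, we find that

$$
\sum_{\alpha\in\mathcal C,\ |\alpha|\le L}\ \prod_{j=0}^{|\alpha|-1}\Big(1-\frac jL\Big)\prod_{e\in F}\frac{\theta_e^{\alpha_e}}{\alpha_e!}
$$

is log-concave. The first product lies in $[0,1]$ and tends to one as $L\to\infty$. By dominated convergence,

$$
\Phi(\theta)=\sum_{\alpha\in\mathcal C}\prod_{e\in F}\frac{\theta_e^{\alpha_e}}{\alpha_e!}
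$$

is log-concave. Finally, $\exp(-\sum_{e\in F}\theta_e)\,\Phi(\theta)$ is the probability that independent Poisson$(\theta_e)$ counts have a support that connects $H$. This probability is $\mathrm{Rel}_H(\theta)$, which proves the first claim.

*Factorization.* The final set equals $A$ exactly when two conditions hold:

(i) no edge of $D$ is live;

(ii) every node of $A$ is reachable from $S$ by a live path inside $A$.

Since $D$ and $F$ are disjoint, it suffices to show that (ii) holds exactly when the live edges connect $H$.

Suppose (ii) holds and $v\in A\setminus S$. Take a live path inside $A$ from $S$ to $v$ that meets $S$ only at its start. If it contains no arc, it gives a path from $o$ to $v$ in $H$. Otherwise, the portion that begins with its last arc does.

Conversely, suppose the live edges connect $H$. We prove (ii) by induction along a topological order of the strongly connected components of $G$. For $v\in A\setminus S$, take a simple live path from $o$ to $v$ in $H$. All its edges after the first are ties inside $A\setminus S$. If the first edge is a tie from a seed, then $v$ is reachable. Otherwise it is an arc $(u,w)$ with $u\in A$, and $w$ lies in the same component as $v$. By Assumption 1, $u$ lies in an earlier component. Hence $u$ is reachable by induction, and so is $v$.

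This proves (1). For a feasible pair $H$ is connected, so concavity follows. ∎

### A.2 Proof of Proposition 2

Fix the data, and write $\ell(\theta)=\sum_i\log P_\theta(A_i\mid S_i)$. Let $\theta^\circ$ maximize $\ell$ on $\Theta$. We bound the losses from clipping, optimization and rounding.

*Clipping.* Given $p\in[0,1]^E$, clip each coordinate to $[\eta,1-\eta]$. Every configuration of live edges keeps at least a fraction $(1-\eta)^m$ of its probability. Since $\eta\le1/4$, the value $\ell(\theta^\circ)$ is below the maximum over $[0,1]^E$ by at most $-mN\log(1-\eta)\le4/3$.

*Optimization.* The diameter of $\Theta$ is at most $R$. Each coordinate of (2) has absolute value at most $1/\eta$, so $\|g^t\|\le B$ and $\|\nabla\ell(\theta^t)\|\le B$. Write $\gamma=R/(B\sqrt T)$. Projection onto $\Theta$ does not increase the distance to $\theta^\circ$, so

$$
2\gamma\langle g^t,\theta^\circ-\theta^t\rangle\le\|\theta^t-\theta^\circ\|^2-\|\theta^{t+1}-\theta^\circ\|^2+\gamma^2B^2 .
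$$

Summing, as in Zinkevich (2003), gives $\sum_t\langle g^t,\theta^\circ-\theta^t\rangle\le RB\sqrt T$.

The variables $\langle\nabla\ell(\theta^t)-g^t,\ \theta^\circ-\theta^t\rangle$ are martingale differences bounded in absolute value by $2RB$. By Azuma's inequality, their sum is at most $RB\sqrt{8T\log(2/\delta)}$ with probability at least $1-\delta/2$. On this event, Proposition 1 shows that the average iterate $\bar\theta$ satisfies

$$
\ell(\theta^\circ)-\ell(\bar\theta)\le\frac1T\sum_t\langle\nabla\ell(\theta^t),\theta^\circ-\theta^t\rangle\le\frac{RB\big(1+\sqrt{8\log(2/\delta)}\big)}{\sqrt T}\le1 .
$$

*Rounding.* On $\Theta$, the log-probability of each configuration has partial derivatives bounded by $1/\eta$. Those of $\ell$ are therefore bounded by $N/\eta$. Rounding to $\Gamma$ loses at most $m\eta^2N/\eta=1$.

The total loss is at most $10/3<4$. The algorithm makes $NT$ calls to the sampler, each with edge probabilities at least $1/(mN)$, so its expected running time is polynomial.

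Finite precision does not change these conclusions. Rounding the $p_e$ to $b$ bits perturbs the conditional law of $X$ by $O(m2^{-b}/\eta)$ in total variation. Together with rounding of the iterates, this adds $2^{-b}$ times a polynomial factor to the loss, which fits within the remaining $2/3$ for logarithmic $b$. ∎

### A.3 Proof of Proposition 3

We use the standard Hellinger argument for likelihood estimators (Wong and Shen 1995). The grid satisfies

$$
|\Gamma|\le\big(1+\eta^{-2}\log(1/\eta)\big)^m\le\eta^{-3m}.
$$

For $\theta\in\Gamma$, let

$$
h^2(\theta)=1-\mathbf E_{S\sim\mu}\sum_A\sqrt{P_\theta(A\mid S)\,Q(A\mid S)} .
$$

Independence of the observations gives

$$
\mathbf E\prod_{i=1}^N\sqrt{\frac{P_\theta(A_i\mid S_i)}{Q(A_i\mid S_i)}}=\big(1-h^2(\theta)\big)^N\le e^{-Nh^2(\theta)} .
$$

By Markov's inequality and a union bound, with probability at least $1-\delta/2$ every $\theta\in\Gamma$ satisfies

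$$
2Nh^2(\theta)\le\sum_{i=1}^N\log\frac{Q(A_i\mid S_i)}{P_\theta(A_i\mid S_i)}+2\log\frac{2|\Gamma|}\delta .
$$

Any two laws satisfy $\mathrm{TV}(P,Q)^2\le2\big(1-\sum\sqrt{PQ}\big)$, so $\mathcal R(\hat p)\le2h^2(\hat\theta)$. Taking $\theta=\hat\theta$ and applying Proposition 2 proves (3). Under correct specification, the true $p$ makes the final sum in (3) zero, and the sample size bound follows. ∎

### A.4 Proof of Proposition 4

Here $m=n^2/4$. Pair up the nodes on each side of $G$, which partitions the ties into $m/4$ blocks of size $2\times2$. Let $\kappa^2=\min\{1/4,\ m/(2000N)\}$. For $\sigma\in\{-1,1\}^{m/4}$, give block $j$ the hazards

$$
\frac1n\begin{pmatrix}1+\kappa\sigma_j&1-\kappa\sigma_j\\1-\kappa\sigma_j&1+\kappa\sigma_j\end{pmatrix}.
$$

Every node then has total hazard $1/2$. By the Varshamov–Gilbert bound (Tsybakov 2009), there are $M\ge2^{m/32}$ sign vectors, any two of which differ in at least one eighth of the blocks. Let $\theta$ and $\theta'$ correspond to two of them.

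*Separation.* For a tie $\{s,v\}$,

$$
P_\theta(\{s,v\}\mid\{s\})=(1-e^{-\theta_{sv}})\,e^{-1+2\theta_{sv}} .
$$

The right side has derivative at least $1/e$ in $\theta_{sv}$. At least $m/8$ hazards differ by $2\kappa/n$, so

$$
\mathbf E_{S\sim\mu}\,\mathrm{TV}\big(P_\theta(\cdot\mid S),P_{\theta'}(\cdot\mid S)\big)\ge\frac{\|\theta-\theta'\|_1}{en}\ge\frac{\kappa}{16e}. \tag{4}
$$

*Information.* Generate a cascade by revealing, one at a time, the ties incident to active nodes. Summing over paths from the seed gives $\mathbf E|A|\le\sum_{j\ge0}2^{-j}=2$. Hence at most $n$ ties are revealed in expectation.

The state of a tie $f$ is a function of a Poisson count. Its Kullback–Leibler divergence between the two models is therefore at most

$$
\theta_f\log(\theta_f/\theta'_f)-\theta_f+\theta'_f\le(\theta_f-\theta_f')^2/\theta_f'\le8\kappa^2/n .
$$

By the chain rule and data processing, the divergence for $N$ observations is at most $8N\kappa^2\le m/250$.

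*Conclusion.* By Fano's inequality, any test among the $M$ models errs under one of them with probability at least

$$
1-\frac{m/250+\log2}{(m/32)\log2}\ge\frac12,
$$

since $m\ge144$. Apply this to the test that selects the model closest to the estimate in the metric (4). Whenever this test errs, the estimate is at distance at least $\kappa/(32e)$ from the truth. Jensen's inequality then gives $\mathcal R\ge\kappa^2/(32e)^2$. ∎

## B Proof of Proposition 5

### B.1 An orientation problem

An instance of exact cover consists of a set $\mathcal X$ and a family $\mathcal T$ of three-element subsets. The question is whether some subfamily partitions $\mathcal X$. This is NP-complete even when each element $x$ lies in $d_x\in\{1,2,3\}$ triples (Garey and Johnson 1979, problem SP2).

Build a simple graph $J$ on $U=\mathcal X\cup\mathcal T\cup\mathcal X'\cup\mathcal T'$, where primes denote copies. Whenever $x\in c\in\mathcal T$, include the edges $\{x,c\}$ and $\{x',c'\}$, with weight $w_e=1$. For each triple $c$, include $\{c,c'\}$, with weight $w_e=3$. Assign the targets

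$$
k_x=1,\qquad k_{x'}=d_x-1,\qquad k_c=k_{c'}=3 .
$$

The graph has maximum degree four, all targets are at most three, and

$$
\sum_{b\in U}k_b=9|\mathcal T|=\sum_{e\in E(J)}w_e. \tag{5}
$$

Call an orientation of $J$ *valid* if the total weight entering each node equals its target.

A valid orientation exists exactly when an exact cover does. In a valid orientation, the three unit edges at a triple $c$ point either all inward or all outward. The triples of the second kind cover each element once. Conversely, given a cover, direct the unit edges out of the chosen triples and into the other triples. Use the reverse directions in the primed copy, and direct $\{c,c'\}$ toward $c$ exactly when $c$ is chosen.

### B.2 Simulating the cascades

Let $V$ consist of $U$ and two further nodes $s_e,z_e$ for each edge $e$ of $J$. For $e=\{a,b\}$, the candidate arcs are

$$
(a,b),\quad(b,a),\quad(s_e,a),\quad(s_e,b),\quad(a,z_e),\quad(b,z_e).
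$$

This graph has bounded degree. Let $\mu$ be uniform on the following seed sets, of which there are at most $n=|V|$:

$$
S_e=\{s_e\}\cup\big(U\setminus\{a,b\}\big)\ \text{ for } e=\{a,b\},\qquad U_b=U\setminus\{b\}\ \text{ for } b\in U,\qquad Z=\{z_e:e\in E(J)\}.
$$

Put $r=7$, $\lambda_e=2^{w_e}$, and $\pi_e=1/\big((1+r)(1+r\lambda_e)\big)$.

Given a valid orientation, define $p$ as follows. Suppose $e$ is oriented from $a$ to $b$. Set $p_{ab}=1-1/\lambda_e$ and $p_{ba}=0$, and give both arcs into $z_e$ probability one. Choose the probabilities of the two arcs out of $s_e$ so that

$$
\mathbf P(\text{no live arc from }S_e\text{ to }a)=\frac1{1+r\lambda_e},\qquad
\mathbf P(\text{no live arc from }S_e\text{ to }b)=\frac1{1+r}.
$$

This is possible because both targets are at most $1/8$, while the arcs from $U\setminus\{a,b\}$ into either node all fail with probability at least $2^{-3}$.

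The outcomes under $p$ have the following laws.

- Under $Z$, no other node becomes active.
- Under $U_b$, node $b$ is inactive with probability $2^{-k_b}$. Every $z_f$ is active, and every $s_f$ is inactive.
- Under $S_e$, neither of $a,b$ is active with probability $\pi_e$. Only $a$ is active with probability $r\pi_e$, and only $b$ is active with probability $r\pi_e$. Node $z_e$ is active exactly when $a$ or $b$ is. For $f\ne e$, node $z_f$ is active and $s_f$ is inactive.

Call this conditional law $Q$. Its description does not involve the orientation, so we can sample from it without knowing whether a valid orientation exists.

### B.3 Decoding an accurate model

Let $q$ be any cascade model on $V$ with $\mathcal R_{\rm inf}(q)\le n^{-8}$ relative to $Q$. Replace its ties by opposite arcs and merge parallel arcs. For every seed set in the design, each marginal adoption probability under $q$ is within $\xi=n^{-3}$ of its value under $Q$.

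For neighbors $a,b$ in $J$, let $u_{ab}=1/(1-q_{ab})$ and $t_{ab}=\log_2u_{ab}$. We show that directing each edge of $J$ along the larger of $t_{ab}$ and $t_{ba}$ gives a valid orientation. All implicit constants below are absolute, and $n$ is assumed to exceed a sufficiently large constant.

*Step 1: incoming hazards.* Under $U_b$, node $b$ can stay inactive only if every arc from its neighbors in $J$ fails. Hence $\prod_{a\sim b}u_{ab}^{-1}\ge2^{-k_b}-\xi$, and

$$
\sum_{a\sim b}t_{ab}\le k_b+O(\xi). \tag{6}
$$

In particular, $1\le u_{ab}\le9$.

*Step 2: joint inactivity.* Fix $e=\{a,b\}$. Consider the event that $z_e$ is unreachable from $S_e$ and the event that it is unreachable from $a$. Both are decreasing in the set of live arcs, so they are positively correlated (Harris 1960). Together they imply that $z_e$ is unreachable from $U_b\subseteq S_e\cup\{a\}$, which has probability at most $\xi$. Thus

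$$
(\pi_e-\xi)\ \mathbf P_q(z_e\text{ is unreachable from }a)\le\xi .
$$

The same holds for $b$. If $z_e$ is inactive but reachable from both $a$ and $b$, then $a$ and $b$ are inactive. Therefore

$$
P_q(a,b\notin A\mid S_e)\ge\pi_e-O(\xi). \tag{7}
$$

*Step 3: reduction to two nodes.* Keep the seed set $S_e$, and delete all arcs into $\{a,b\}$ except those from $S_e\cup\{a,b\}$. This changes the states of $a$ and $b$ only if some $s_f$ with $f\ne e$ was active, or some arc from $Z$ into $\{a,b\}$ was live. Accuracy at $S_e$ bounds the probability for each $s_f$ by $\xi$. Accuracy at $Z$ bounds the probability of such an arc by $2\xi$. So the states change with probability at most $n\xi$.

In the reduced model, let $\rho_0$, $\rho_a$ and $\rho_b$ be the probabilities that neither node, only $a$, and only $b$ is active. By (7) and the accuracy of the marginals,

$$
\rho_0\ge\pi_e-O(n\xi),\qquad \rho_0+\rho_a=(1+r)\pi_e+O(n\xi),\qquad \rho_0+\rho_b=(1+r)\pi_e+O(n\xi).
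$$

Hence $y_a=\rho_a/\rho_0$ and $y_b=\rho_b/\rho_0$ are both at most $r+O(n\xi)$.

Let $\beta_a$ be the probability that no arc from $S_e$ to $a$ is live, and define $\beta_b$ likewise. Write $u=u_{ab}$ and $v=u_{ba}$. Then $\rho_0=\beta_a\beta_b$ and $\rho_a=(1-\beta_a)\beta_b/u$, so $1/\beta_a=1+y_au$. Similarly, $1/\beta_b=1+y_bv$. It follows that

$$
1+r\lambda_e+O(n\xi)=\frac1{\rho_0+\rho_b}=(1+y_au)\,\frac{1+y_bv}{1+y_b}.
$$

The right side is nondecreasing in $y_a$ and $y_b$ because $u,v\ge1$. Since also $u,v\le9$, we obtain

$$
(1+ru)(1+rv)\ge(1+r)(1+r\lambda_e)-O(n\xi).
$$

The left side equals $(1+r)(1+ruv)-r(u-1)(v-1)$. Rearranging gives

$$
uv\ \ge\ \lambda_e+\frac{(u-1)(v-1)}{1+r}-O(n\xi). \tag{8}
$$

*Step 4: rounding to an orientation.* By (8), every edge satisfies $t_{ab}+t_{ba}\ge w_e-O(n\xi)$. By (5) and (6),

$$
\sum_{e=\{a,b\}}(t_{ab}+t_{ba}-w_e)\le O(n\xi).
$$

There are at most $n$ edges, so each satisfies $t_{ab}+t_{ba}=w_e+O(n^2\xi)=w_e+O(1/n)$. Returning to (8), we get $(u-1)(v-1)=O(1/n)$. The smaller of $t_{ab}$ and $t_{ba}$ is therefore $O(n^{-1/2})$, and the larger is $w_e+O(n^{-1/2})$.

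Direct each edge along the larger value. By (6) and the degree bound, the weight entering $b$ is at most $k_b+O(n^{-1/2})$. This weight is an integer, so it is at most $k_b$. By (5), equality holds at every node, and the orientation is valid.

### B.4 Completing the reduction

Suppose a learner as in Proposition 5 exists. Given an exact cover instance, solve it directly if $n$ is below the constant in Appendix B.3. Otherwise, run the learner on samples from $\mu$ and $Q$, and stop it after four times its polynomial bound on expected running time. Orient each edge of $J$ along the larger of $q_{ab}$ and $q_{ba}$, and accept only if the orientation is valid.

If no exact cover exists, this procedure never accepts. If one exists, then $Q$ is correctly specified by Appendix B.2. The learner then finishes and is accurate with probability at least $1/2$, in which case the procedure accepts by Appendix B.3. The probabilities defining $\mu$ and $Q$ are rational, and can be simulated with fair coins to exponentially small error. Repeating the procedure a constant number of times places exact cover in RP, so $\mathrm{NP}=\mathrm{RP}$. ∎
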